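\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Nv}{\mathcal N}
\newcommand{\Nb}{\overline{\mathcal N}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The Axion Census}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the vacua of a random theory of $N$ axions and $P=\alpha N$ instantons, for every $\alpha>1$ and without expanding the cosines. For equal scales, random phases and rounded Gaussian charges of size $\sigma$, a typical theory has $(\sigma^2N)^{N/2}e^{N\Sigma(\alpha)}$ local minima, up to an error in $\Sigma$ that vanishes at large $\sigma$. The function $\Sigma$ is fixed by three scalar equations. These also give the energy of a typical vacuum and show that its limiting Hessian spectrum has no gap. The number of vacua first grows with $P$, and later falls below its value at $P=N$. The proof uses a weak form of alignment that holds on both sides of $P=2N$.
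\end{abstract}

\maketitle

\section{Introduction}

Theories with many axions, like theories with many fluxes \cite{BP}, can have enough vacua to scan the cosmological constant \cite{Band,Evil,Cosmo}. Bachlechner, Eckerle, Janssen and Kleban \cite{Evil,Syst} found that random theories with $N$ axions and $P$ instantons are well-aligned when $P$ is somewhat below $2N$. For $P=N+1$ and charges of size $\sigma$ they estimated the number of vacua to be about $\sigma^N\sqrt{N!}$. Small $N$ has been studied numerically \cite{MV}, as have string examples with sparse charges and steep hierarchies, which have few vacua \cite{String}. In this note we determine the number of vacua of a typical random theory at every ratio $P/N>1$.

We consider the potential\footnote{Bold symbols are vectors and matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. Put $k=P-N$. The letter $K$ stands for constants that may depend on $\alpha$ and on regulators already fixed, but not on $N$ or $\sigma$. ``With high probability'' means with probability tending to one as $N\to\infty$.}
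\be\label{pot}
V=\Lambda^4\sum_{I=1}^P\left[1-\cos\phi^I\right],\qquad \bs\phi=\bs Q\bs\theta+\bs\delta .
\ee
The phases $\delta^I$ are independent and uniform. The charge matrix $\bs Q$ is obtained by rounding the entries of $\sigma\bs G$ to the nearest integer, where $\bs G$ is a $P\times N$ matrix of independent standard Gaussians. Let $\Nv$ be the number of local minima with $\bs\theta\in[0,2\pi)^N$.\footnote{At fixed $\sigma$, with high probability $\bs Q^\top$ maps $\mathbb Z^P$ onto $\mathbb Z^N$ \cite{NW}, so there are no shorter exact periods. We do not use this.} It does not depend on the kinetic matrix.

To state the result, put $\kappa=1-1/\alpha$, $s=\sin\phi$, $c=\cos\phi$ and $u=1/(1+mc)$. Consider the probability law
\be\label{gibbs}
\mu(d\phi)=\frac1Z\,(1+mc)_+\,e^{-\lambda s^2-\beta u}\,\frac{d\phi}{2\pi},\qquad m,\lambda,\beta>0,
\ee
with parameters fixed by
\be\label{saddle}
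\av u=\av{u^2}=\kappa,\qquad 2\alpha\lambda\av{s^2}=1 .
\ee
We will see that solutions exist. Define, by maximizing over them,
\be\label{Sigma}
\Sigma(\alpha)=\max\left\{\frac12\ln\frac{4\pi\lambda}{e\,m^2}+\alpha\ln Z+(\alpha-1)\beta\right\}.
\ee
Our main result is the following. \emph{For every $\alpha>1$ and $\varepsilon>0$ there is a $\sigma_0$, independent of $N$, such that if $\sigma\ge\sigma_0$ and $P/N\to\alpha$, then with high probability}
\be\label{main}
\left|\frac1N\ln\Nv-\frac12\ln(\sigma^2N)-\Sigma(\alpha)\right|\le\varepsilon .
\ee
\emph{Moreover, given a weak neighborhood of the maximizing laws (\ref{gibbs}), for $\sigma$ large enough the empirical law of $\phi^1,\dots,\phi^P$ lies in it at all but an exponentially small fraction of the vacua.} In particular the error in (\ref{main}) is $o(1)$ if $\sigma\to\infty$, however slowly.

The closest earlier calculations concern the \emph{mean} number of critical points in related landscapes. Refs.~\cite{LBF,LF} compute it, at the physics level of rigor, for random plane waves in a confining parabola, and \cite{LF} leaves the typical number open. Refs.~\cite{MBB,AMS} prove variational formulas for empirical risk functions, and \cite{MBoB} reduces them to scalar equations. Our functional (\ref{Phi}) has the same structure as theirs. The new content of (\ref{main}) is that it holds for a single typical theory, with integer charges, and counts true minima. We use the second moment method, which was applied to spin glass landscapes in \cite{Subag}. We do not treat small charges such as $0,\pm1$, and we obtain no error estimate at finite $N$.

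\section{Alignment}

Write $\bs X=\bs Q/(\sigma\sqrt N)$ and $\bs X_0=\bs G/\sqrt N$. The rounding errors are independent, centered and bounded, so with high probability
\be\label{norm}
\|\bs X_0\|\le K,\qquad \|\bs X-\bs X_0\|\le K/\sigma .
\ee
We also need a bound of Kashin type \cite{Kashin}. For large $\sigma$, with high probability, every set $T$ of at least $N+k/9$ rows satisfies
\be\label{kashin}
\|\bs X_T\bs x\|_1\ge \sqrt N\,|\bs x|/K\quad\text{for all }\bs x .
\ee
Indeed, a fixed unit vector has $\|\bs G_T\bs x\|_1\le2tN$ with probability at most $(Kt)^{|T|}$. A net of mesh $t/K$ has $(K/t)^N$ points, and there are at most $2^P$ sets $T$. A small $t$ gives (\ref{kashin}) for $\bs X_0$, and (\ref{norm}) transfers it to $\bs X$. It follows that the singular values of $\bs X_T$ exceed $1/K$. By duality, for every $\bs y\in\mathbb R^N$ there is a $\bs b$ supported on $T$ with
\be\label{shift}
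\bs X^\top\bs b=\bs y,\qquad \|\bs b\|_\infty\le K|\bs y|/\sqrt N .
\ee

Following \cite{Evil}, regard $V$ as a function of $\bs\phi$ restricted to a constraint surface. Let $\mathcal S$ be the column space of $\bs Q$, let $W=\mathcal S^\perp$, and let $\bs{\mathcal P}$ project orthogonally onto $W$. Each class $\bs n\in\mathbb Z^P/\bs Q\mathbb Z^N$ labels a copy $\bs x_{\bs n}+\mathcal S$ of the surface, where $\bs x_{\bs n}=\bs{\mathcal P}(\bs\delta+2\pi\bs n)$. The vacua correspond one to one to the local minima on these copies with $\bs\phi$ in a fixed period cell. The points $\bs x_{\bs n}$ have density $\mathfrak n=(2\pi)^{-k}\sqrt{\det\bs Q^\top\bs Q}$ in $W$. Counting vacua is thus a lattice point problem, as it is for oscillator networks \cite{Ferguson}.

Let $\bs s=\sin\bs\phi$ and $\bs C={\rm diag}(\cos\phi^I)$. A point is critical when $\bs s\in W$, and its Hessian is a positive multiple of $\bs H=\bs X^\top\bs C\bs X$. Critical points with some $c_I=0$ form a set of dimension less than $k$, so almost every $\bs\delta$ misses them. The rest are parametrized by $\bs s\in W$ and the signs of the $c_I$. The map $\bs s\mapsto\bs{\mathcal P}\bs\phi$ has Jacobian
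$$\det(\bs{\mathcal P}\bs C^{-1}|_W)=\frac{\det\bs H}{\det\bs C\,\det\bs X^\top\bs X}.$$
By Sard's theorem almost every $\bs\delta$ also misses the degenerate points. The area formula now gives the phase-averaged number of vacua with $\bs\phi$ in a set $\mathcal A$,
\be\label{KR}
\Nb(\mathcal A)=(2\pi\sigma\sqrt N)^N\int_{\mathcal A}\frac{d^P\phi}{(2\pi)^P}\,\delta^{(N)}(\bs X^\top\bs s)\,{\det}_+\bs H ,
\ee
where $\det_+$ is the determinant of a positive definite matrix and is zero otherwise.

The form of alignment we need is a bound on the smoothing parameter \cite{MR} of the lattice. With $w=N^{-1/(5\alpha)}$, with high probability
\be\label{smooth}
\sum_{\bs r\in W\cap\mathbb Z^P,\ \bs r\ne0}e^{-w^2|\bs r|^2/2}=o(1).
\ee
To see this, let $\bs r$ have $j$ nonzero entries. By the Kolmogorov--Rogozin inequality \cite{Rogozin}, a column of $\bs Q$ is orthogonal to $\bs r$ with probability at most $\min(1/2,K/\sqrt j)$. The mean of the sum is therefore at most $\sum_j\binom Pj(K/w)^j\min(1/2,K/\sqrt j)^N$. The terms with $j\le\sqrt N$ contribute $2^{-N+o(N)}$. The others contribute at most $K^Nw^{-P}N^{-N/4}\to0$.

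If $F$ is the convolution of a nonnegative integrable function on $W$ with a Gaussian of width $w$, then Poisson summation and (\ref{smooth}) give, for every $\bs\delta$,
\be\label{poisson}
\sum_{\bs n}F(\bs x_{\bs n})=(1+o(1))\,\mathfrak n\int_WF .
\ee
This lets us pass from the phase average to a single theory. Fix $c_0,\gamma>0$ and let $\mathcal G$ be the set where $\bs H\succeq\gamma$ and all $|c_I|\ge c_0$. We claim that with high probability
\be\label{self}
\Nv\ge e^{-o(N)}\,\Nb(\mathcal G).
\ee

For each choice of signs of the $c_I$, divide $\bs s$-space into cubes of side $\ell=1/\ln N$. The \emph{core} of a cube is what remains after removing a margin $\ell^2$ at each face. Averaging over shifts of the grid shows that, for some grid, the cores carry a fraction $(1-2\ell)^P=e^{-o(N)}$ of $\Nb(\mathcal G)$.

Take a cube $b$ that meets $\mathcal G$. It corresponds to a product of intervals in $\bs\phi$. Let $U_I$ equal $1-\cos\phi$ on the $I$th interval, and continue it quadratically as a $C^2$ function. The matrix $\bs C'={\rm diag}(U_I'')$ then varies by only $O(\ell)$ over all of $\mathbb R^P$. Hence $\bs X^\top\bs C'\bs X\succeq\gamma/2$ and $|U_I''|\ge c_0/2$ everywhere. So $\sum_IU_I$ has a unique minimum on each surface $\bs x+\mathcal S$. Let $\bs t(\bs x)\in W$ be the vector of the $U_I'$ there. Each $U_I'$ is strictly monotone, so the minimum is a true vacuum whenever $\bs t(\bs x)$ lies inside the cube. Call the set of such $\bs x$ $\Omega_b$.

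The derivative of $\bs t$ is $\bs C'-\bs C'\bs X(\bs X^\top\bs C'\bs X)^{-1}\bs X^\top\bs C'$ restricted to $W$, and its inverse is $\bs{\mathcal P}\bs C'^{-1}|_W$. Both are bounded and vary by $O(\ell)$. Put $\bar{\bs t}(\bs x)=\mathbb E\,\bs t(\bs x+w\bs g)$, with $\bs g$ a standard Gaussian in $W$. Then $\bs t$ and $\bar{\bs t}$ are bijections of $W$ whose Jacobians agree up to a factor $e^{O(\ell N)}$. If $\Omega_b^-$ is the preimage of the core under $\bar{\bs t}$, it follows that
$$\mathfrak n\sum_b{\rm vol}\,\Omega_b^-\ge e^{-o(N)}\,\Nb(\mathcal G).$$
Each component of $\bs t(\bs x+w\bs g)$ is $Kw$-Lipschitz in $\bs g$. By Gaussian concentration, for $\bs x\in\Omega_b^-$ the point $\bs x+w\bs g$ leaves $\Omega_b$ with probability at most $2Pe^{-\ell^4/Kw^2}=o(1)$.

Let $F_b\le1$ be the indicator of $\Omega_b^-$ convolved with the Gaussian of width $w$. Then
$$\Nv\ge\sum_{b,\bs n}F_b(\bs x_{\bs n})-\sum_{b,\bs n}F_b(\bs x_{\bs n})\,1(\bs x_{\bs n}\notin\Omega_b).$$
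By (\ref{poisson}) the first sum is $(1+o(1))\,\mathfrak n\sum_b{\rm vol}\,\Omega_b^-$. The phase average of the second is smaller by a factor $o(1)$. Markov's inequality gives (\ref{self}).

\section{Typical Vacua}

If the empirical law of the $\phi^I$ tends to $\mu$, the spectrum of $\bs X_0^\top\bs C\bs X_0$ tends to a generalized Marchenko--Pastur law $\rho_\mu$ \cite{SB}, which is weakly continuous in $\mu$. Let $v=\av{s^2}$, and let $D(\mu)$ be the relative entropy with respect to the uniform law. Define
\be\label{Phi}
\Phi(\mu)=\frac12\ln\frac{2\pi}{\alpha v}+\Gamma(\mu)-\alpha D(\mu),\qquad \Gamma(\mu)=\int\ln x_+\,\rho_\mu(dx),
\ee
with $\Phi=-\infty$ when $D=\infty$. The uniform average of $e^{-s^2/v}$ is at most $K\sqrt v$, so $D\ge\frac12\ln(1/v)-K$ and $\Phi\to-\infty$ as $v\to0$. Hence $\Phi$ is upper semicontinuous and attains its maximum. The maximum is finite, as the uniform law on $|\phi|<1$ shows. We now prove that it equals $\Sigma$.

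Let $D(\mu)<\infty$, and put $g(m)=\alpha\av{1-u}$ and $y(m)=(1-g(m))/m$. By \cite{SC}, a point $-y$ lies outside the support of $\rho_\mu$ exactly when $y=y(m)$ and $y'(m)<0$ for some $m\neq0$ with $-1/m$ outside the support of $c$. In that case $m=\int\rho_\mu(dx)/(x+y)$. Here $y'(m)<0$ means $\alpha\av{(1-u)^2}<1$.

Suppose $\rho_\mu$ lives on $[0,\infty)$, and decrease $y$ from $\infty$ to $0$. Then $m$ increases from $0$ to a limit. The limit is finite, since otherwise $c\ge0$ and $\alpha\mu(c>0)\le1$, which forces an atom at $c=0$. At the limit
\be\label{adm}
1+mc>0\ \ \text{a.s.},\qquad \av{u^2}\le\av u=\kappa .
\ee
Conversely, suppose $1+mc>0$ and $g(m)\ge1$ for some $m>0$. Since $g$ is concave, $y$ decreases from $\infty$ to $0$ as its argument runs up to the first root of $g=1$. So $\rho_\mu$ lives on $[0,\infty)$. That first root, $m(\mu)$, is the unique solution of (\ref{adm}). Integrating the Stieltjes transform over $y$ gives
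\be\label{logdet}
\Gamma(\mu)=\psi_\mu(m(\mu)),\qquad \psi_\mu(m)=\alpha\av{\ln(1+mc)}-\ln m-1 .
\ee

Let $\mu$ be a maximizer, $m=m(\mu)$ and $\lambda=1/(2\alpha v)$. For laws $\mu'$ with $1+mc>0$ and $\av u'\le\kappa$, put $\Psi(\mu')=\av{\ln(1+mc)-\lambda s^2}'-D(\mu')$. The mixture $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\mu'$ has $m(\mu_\epsilon)\le m$ and $m(\mu_\epsilon)\to m$. Its function $g$ is at most $1+\alpha\epsilon$ on $(0,m]$. Since $\psi'=(g-1)/m$, this gives $\Gamma(\mu_\epsilon)\ge\psi_{\mu_\epsilon}(m)-o(\epsilon)$. Convexity of $-\ln v$ and concavity of $\Psi$ then give
$$\Phi(\mu_\epsilon)\ge\Phi(\mu)+\alpha\epsilon\,[\Psi(\mu')-\Psi(\mu)]-o(\epsilon).$$
So $\mu$ maximizes $\Psi$ under the constraint $\av u\le\kappa$. By the Gibbs principle it has the form (\ref{gibbs}) with $\beta\ge0$. The value $\beta=0$ is excluded: it gives $\av{u^2}=\infty$ if $m\ge1$, and $\av u=1$ if $m<1$.

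Next suppose that $\av{u^2}<\kappa$. Vary $m$ in (\ref{gibbs}) at fixed $\lambda$, adjusting $\beta$ to keep $\av u=\kappa$. Condition (\ref{adm}) persists. By convexity of $-\ln v$, the bracket in (\ref{Sigma}) is a lower bound on $\Phi$ along this family, with equality at the starting point. Its derivative in $\ln m$ is $\alpha\beta(\kappa-\av{u^2})>0$, contradicting maximality. Thus (\ref{saddle}) holds. Conversely, for any solution of (\ref{saddle}), $\Phi$ equals the bracket in (\ref{Sigma}). Hence $\max\Phi=\Sigma$.

The equality $\av{u^2}=\av u$ says that $y'=0$ at $y=0$. The support of $\rho_\mu$ therefore begins at zero, so typical vacua are marginally stable.

We need two bounds on the parameters:
\be\label{apriori}
\beta<1,\qquad t\equiv\frac{\beta m}{1+m}<0.62 .
\ee
Both follow from $\av{u^2}=\av u$, which reads $\int(u-1)e^{-\beta(u-1)}e^{\lambda c^2}d\phi=0$ over the region $1+mc>0$.

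For the first bound, pair $c$ with $-c$, and put $x=m|c|$ and $u_\pm=1/(1\pm x)$. For $x<1$ the pair contributes a positive multiple of $u_-e^{-\beta u_-}-u_+e^{-\beta u_+}$. This is negative if $\beta\ge1$, because $\ln(u_-/u_+)<u_--u_+$. For $x\ge1$ only the negative term is present. So $\beta<1$.

If $t\ge0.62$, then $\beta\ge0.62$ and $m\ge1.63$. Use $(u-1)e^{-\beta(u-1)}\le1/(e\beta)$ for $c<0$, and $(u-1)e^{-\beta(u-1)}\le u-1$ for $c>0$. This gives
$$\int_0^1\left[\frac{1(c<1/m)}{e\beta}-\frac{mc}{1+mc}\right]\frac{e^{\lambda c^2}dc}{\sqrt{1-c^2}}\ge0 .$$
The bracket decreases and the weight increases. By Chebyshev's integral inequality the unweighted integral is also nonnegative, so $m-\ln(1+m)\le1/(e\beta)$. But the left side exceeds $0.66$ and the right side is below $0.6$.

\section{Overlaps}

The mean number of vacua could be dominated by rare theories. The following inequality will exclude this. Let $\nu$ be the law of $s$ under a maximizer. \emph{If $s$ and $s'$ both have law $\nu$ and have correlation coefficient $q$, then their mutual information obeys}
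\be\label{overlap}
\mathcal I\ge(1-\kappa)L,\qquad L=-\tfrac12\ln(1-z),\qquad z=q^2 .
\ee
By symmetry we may take $0\le q<1$; for $|q|=1$ the information is infinite.

\emph{The shape of $\nu$.} Put $a=\sqrt{2\lambda}$, so that $a^2v=1-\kappa$. Let $\mathsf g$ be the centered Gaussian law of variance $1/a^2$, and let $f=d\nu/d\mathsf g$. In this section $c=\sqrt{1-s^2}$. On $(-1,1)$,
$$f\propto\frac{h(1+mc)+h(1-mc)}{c},\qquad h(x)=x_+e^{-\beta/x}.$$
Since $h$ is convex, $cf$ decreases with $|s|$. The derivative $\zeta=df/d(1/c)$ increases with $|s|$, again by convexity. It is proportional to $\sum_\pm e^{-\beta u_\pm}(1-\beta+\beta u_\pm)$, where the lower term is absent if $mc\ge1$. By (\ref{apriori}), $\zeta$ is positive and
$$\frac{\max\zeta}{\min\zeta}\le\frac{2}{e^t(1-t)}<2.9 .$$
Also, $\av{u(1-\beta+\beta u)}=\kappa$ becomes
\be\label{zeta}
\kappa=\frac{2a}{\sqrt{2\pi}}\int_0^{\pi/2}\zeta\,e^{-\lambda s^2}d\phi .
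\ee

Let $\chi$ be the indicator of $[-1,1]$, and write $f=f(0)\chi+f_1$. On $(-1,1)$ the excess $f_1$ is an increasing convex function of $s^2$ that vanishes at $0$. Put
$$p=\mathsf g([-1,1]),\qquad r=\frac{1-p}{p},\qquad \eta=\int f_1\,d\mathsf g=1-pf(0).$$
Since $df=\zeta s\,d\phi/c^2$, integration by parts gives
$$\int_0^1f_1\,ds=\int_0^{\pi/2}\frac{\zeta s}{1+s}\,d\phi,\qquad \eta\le\frac{2a}{\sqrt{2\pi}}\int_0^{\pi/2}\frac{\zeta s}{1+s}\,e^{-\lambda s^2}d\phi .$$
Let $b(\phi)$ be increasing, with $\int_0^{\pi/2}(b+1.9\,b_+)\,d\phi\le0$. The bound on $\max\zeta/\min\zeta$ and Chebyshev's inequality give $\int_0^{\pi/2}\zeta b\,e^{-\lambda's^2}d\phi\le0$ for every $\lambda'\ge0$. Two functions qualify:
\begin{align*}
b&=\tfrac s{1+s}-0.42: & \textstyle\int b&=0.29\pi-1<-0.088, & \textstyle\int b_+&=1.16\arctan0.4-0.4<0.042,\\
b&=s^2-\tfrac23: & \textstyle\int b&=-\tfrac\pi{12}<-0.261, & \textstyle\int b_+&=\tfrac1{12}\big(\sqrt8-\arccos\tfrac13\big)<0.134 .
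\end{align*}
The second choice and Jensen's inequality give $\int\zeta e^{-\lambda s^2}\ge e^{-a^2/3}\int\zeta$. With (\ref{zeta}) we obtain
\be\label{eta}
\eta\le0.42\,\kappa,\qquad \int_0^1f_1\,ds\le\frac{0.21\sqrt{2\pi}}a\,\kappa\,e^{a^2/3}.
\ee
The mean of $1-a^2s^2$ is $\kappa$ under $\nu$. Under the truncated Gaussian $\chi\mathsf g/p$ it is $d=1/\int_0^1e^{a^2(1-s^2)/2}ds$. Since $f$ increases with $|s|$, we find, using Jensen's inequality again,
\be\label{d}
\kappa\le d\le e^{-a^2/3},\qquad (1-\eta)\,d\le\kappa+\eta(a^2-1).
\ee

\emph{A bound on $\mathcal I$.} Let $\mathsf T_q$ be the Ornstein--Uhlenbeck operator of $\mathsf g$. It averages a function over a Gaussian of mean $qs$ and width $\tau=\sqrt{1-z}/a$. For any $x$,
$$e^{-(s-x)^2/2\tau^2}+e^{-(s+x)^2/2\tau^2}\le1+e^{-s^2/\tau^2},$$
because $A+B\le1+AB$ on $[0,1]^2$. Since $f_1/s^2$ increases, the average of $e^{-s^2/\tau^2}$ with weight $f_1$ is at most $3\int_0^\infty s^2e^{-s^2/\tau^2}ds<\frac43\tau^3$. Then (\ref{eta}) and (\ref{d}) give
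\be\label{M}
\mathsf T_qf_1\le M(z)\equiv\frac{0.21}{\sqrt{1-z}}\left(1+\tfrac43\tau^3\right).
\ee
The kernel of $\mathsf T_q$ with respect to $\mathsf g$ is
$$\mathsf K(s,s')=(1-z)^{-1/2}\exp\left[a^2\,\frac{2qss'-z(s^2+s'^2)}{2(1-z)}\right].$$
The mean of $\ln\mathsf K$ under our coupling is exactly $L$. Fix $0<\omega\le1$, and apply the Donsker--Varadhan inequality to the logarithm of $\mathsf K(s,s')\,[f(0)+\omega f_1(s')]/f(s')$. By concavity, the logarithm of the second factor has mean at least $\eta\ln\omega$. With $(\cdot,\cdot)$ the inner product of $L^2(\mathsf g)$, we get
\be\label{DV}
L-\mathcal I\le\eta\ln\frac1\omega+\ln R_\omega,\qquad R_\omega=\big(f,\mathsf T_q[f(0)\chi+\omega f_1]\big).
\ee
The Hermite expansion of the even function $\chi$ gives $(\chi,\mathsf T_q\chi)\le p^2(1+zr)$. Since $\mathsf T_q\chi$ decreases with $|s|$, Chebyshev's inequality gives $(f_1,\mathsf T_q\chi)\le(\eta/p)(\chi,\mathsf T_q\chi)$. Hence
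\be\label{R}
R_\omega\le(1-\eta^2)(1+zr)+\omega\eta M(z).
\ee
For $z\ge z_*$ choose $\omega=e^{L_*-L}$, where $L_*=L(z_*)$. Then $\omega M(z)\le M(z_*)$. Since $\eta\le\kappa$, (\ref{overlap}) holds for all $z\ge z_*$ provided
\be\label{crit}
\ln R_*\le\kappa L_*,\qquad R_*=\frac{1-\eta^2}p+\eta M(z_*).
\ee

\emph{The case $a\ge1$.} Here $\kappa<0.72$ by (\ref{d}). The quantity $ar/d$ is the Mills ratio at $a$. By Sampford's inequality \cite{Sampford} it is at most $4/(3a+\sqrt{a^2+8})\le4/(3a+3)$. So (\ref{eta}) and (\ref{d}) give
\be\label{r}
(1-\eta)\,r\le\frac{4(0.58+0.42a^2)}{3a(a+1)}\,\kappa\le\frac23\,\kappa .
\ee
Take $z_*=0.9$, for which $M(z_*)<0.693$ and $L_*>1.15$. After inserting (\ref{r}), the bounds on $R_*$ and $R_1(z_*)$ increase with $\eta$, so we may set $\eta=0.42\kappa$. This yields
$$R_*\le1+1.04\,\kappa,\qquad R_1(z_*)\le1+\kappa\,(0.892+0.076\,\kappa).$$
The first bound proves (\ref{crit}).

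For $z\le z_*$, note that $R_1=(f,\mathsf T_qf)$ is a power series in $z$ whose coefficients are the squared Hermite coefficients of $f$. It begins $1+\kappa^2z/2$. The remainder divided by $z^2$ is increasing, so
$$R_1\le1+\kappa\left[\tfrac12\kappa z+(1.11-0.46\,\kappa)z^2\right].$$
This is at most $e^{\kappa L}$ if the bracket is at most $L+\kappa L^2/2$. That inequality is linear in $\kappa$, so it suffices to check $\kappa=0$ and $\kappa=0.72$. Taylor expansion gives
\begin{align*}
\frac L{z^2}&\ge\frac1{2z}+\frac14+\frac z6+\frac{z^2}8+\frac{z^3}{10}\ge\frac1{2z}+\frac{43z}{60}-\frac3{40}>1.12,\\
\frac{L+0.36L^2-0.36z}{z^2}&\ge\frac{0.14}z+0.34+0.256z+0.207z^2\ge\frac{0.14}z+0.463z+0.288>0.79 .
\end{align*}
Here we bounded $z^2$ and $z^3$ by tangent lines and then used the inequality of arithmetic and geometric means. The required values are $1.11$ and $0.779$. So (\ref{DV}) with $\omega=1$ gives (\ref{overlap}).

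\emph{The case $a\le1$.} Since $cf$ decreases, $|s|$ is stochastically smaller under $\nu$ than under the law proportional to $e^{-\lambda s^2}d\phi$, and hence than under the uniform law. In terms of Bessel functions,
$$v\le\frac12-\frac{I_1(a^2/4)}{2I_0(a^2/4)}\le\frac12-0.06a^2,\qquad \av{e^{xs}}\le I_0(x)\le e^{x^2/4}.$$
By the second bound, a law with mean $x$ has relative entropy at least $x^2$ with respect to $\nu$. So $\mathcal I\ge\mathbb E\,(\mathbb E[s'|s])^2\ge zv$. This proves (\ref{overlap}) whenever $z\ge a^2L$.

Take $1-z_*=0.205a^2$, so that $L_*=0.7923\ldots+\ln(1/a)$. The function $a^2(0.998+\ln(1/a))$ increases on $(0,1]$, so $z_*\ge a^2L_*$. Since $L/z$ increases, all $z\le z_*$ are covered.

Finally, $M(z_*)<0.522/a$ and $e^{-a^2/6}\le p/(a\sqrt{2/\pi})\le1$. Maximizing (\ref{crit}) over $\eta$ gives $R_*\le p^{-1}(1+p^2M^2/4)$, and so
$$\ln R_*\le0.27+\frac{a^2}6+\ln\frac1a .$$
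Also $(1-\kappa)L_*\le a^2(\frac12-0.06a^2)L_*$. The right side increases with $a$ and is below $0.349$ at $a=1$. Since $0.27+\frac16+0.349<0.792$, (\ref{crit}) holds. This completes the proof of (\ref{overlap}).

\section{Counting Vacua}

We now prove (\ref{main}), working on the event where (\ref{norm}) and (\ref{kashin}) hold. Let $\mathcal B_\epsilon$ be the ball of radius $\epsilon\sqrt N$ in $\mathbb R^N$.

\emph{Upper bound.} Fix small $c_0$ and $\xi$, then $\epsilon\ll c_0^2\xi$, and take $\sigma\gg\epsilon^{-2}$. Let $B=\{I:|c_I|<c_0\}$.

First consider the part of (\ref{KR}) with $|B|>k/2$. By the Cauchy--Binet formula,
$${\det}_+\bs H\le\sum_{|S|=N}(\det\bs X_S)^2\prod_{I\in S}(c_I)_+ ,$$
and $(c_I)_+d\phi^I=ds_I$. There are at most $4^P$ pairs $(S,B)$, and $|\det\bs X_S|\le K^N$.

If $|B\setminus S|\ge k/4$, we integrate the delta function over $\bs s_S$. The angles in $B\setminus S$ then give a factor $(Kc_0)^{k/4}$.

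Otherwise put $j=\lceil k/4\rceil$. Choose $j$ rows $B_1\subset B\cap S$, and $\lfloor3j/2\rfloor$ rows $T_1$ outside $S\cup B$. Integrate the delta function over the rows $T=(S\setminus B_1)\cup T_1$. This gives the volume of a section of a cube divided by $\sqrt{\det\bs X_T^\top\bs X_T}$, which is at most $K^N$ by (\ref{kashin}). Changing from $d\phi$ to $ds$ on $T_1$ costs $(2/c_0)^{3j/2}$, while the integrals over $B_1$ give $(2c_0^2)^j$.

In both cases the contribution is at most $(\sigma^2N)^{N/2}K^Nc_0^{k/8}$, with $K$ independent of $c_0$. It is negligible for small $c_0$.

For $|B|\le k/2$ and $\bs y\in\mathcal B_\epsilon$, shift $\bs s$ by the vector (\ref{shift}) supported outside $B$, keeping the signs of the $c_I$. This moves the delta function to $\bs X^\top\bs s=\bs y$. It changes the measure by $e^{O(\epsilon/c_0^2)N}$, and changes $\bs H$ by less than $\xi$. A shifted point comes from at most $2^{n_0}$ sets $B$, where $n_0$ counts the rows with $|c_I|\le2c_0$. We average over $\bs y$ and replace $\bs X$ by $\bs X_0$ using (\ref{norm}). This part of $\Nb$ is then at most
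\be\label{soft}
\frac{(2\pi\sigma\sqrt N)^Ne^{O(\epsilon/c_0^2)N}}{{\rm vol}\,\mathcal B_{\epsilon'}}\int\frac{d^P\phi}{(2\pi)^P}\,2^{n_0}\,1(\bs X_0^\top\bs s\in\mathcal B_{\epsilon'})\,{\det}_+(\bs X_0^\top\bs C\bs X_0+2\xi),
\ee
where $\epsilon'=\epsilon(1+\epsilon)$.

Now average over $\bs G$ at fixed $\bs\phi$, with empirical law $\mu$. On $\|\bs X_0\|\le K$, a Lipschitz linear statistic of the spectrum is $K/N$-Lipschitz in $\bs G$. Its mean approaches its value under $\rho_\mu$, uniformly in $\bs\phi$ by compactness. A fixed deviation therefore has probability $e^{-N^2/K}$, which is negligible. Otherwise the determinant vanishes unless $\int x_-\,d\rho_\mu\le3\xi$, and its logarithm is at most $N[\xi+\int\ln(x_++2\xi)\,d\rho_\mu]$.

The indicator in (\ref{soft}) has mean at most $(2\pi|\bs s|^2/N)^{-N/2}\,{\rm vol}\,\mathcal B_{\epsilon'}$. The region $|\bs s|^2\le vP$ has uniform measure at most $(Kv)^{P/2}$. A dyadic sum shows that $v\le v_0$ contributes at most $(\sigma^2N)^{N/2}K^Nv_0^{k/2}$, so we may assume $v\ge v_0$. Sanov's theorem and Varadhan's lemma bound the remaining exponent by $O(\xi+\epsilon/c_0^2)$ plus
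$$\sup_\mu\left\{\frac12\ln\frac{2\pi}{\alpha v}+\int\ln(x_++2\xi)\,d\rho_\mu+\alpha\ln2\;\mu(|c|\le2c_0)-\alpha D(\mu)\right\},$$
taken over $v\ge v_0$ and $\int x_-\,d\rho_\mu\le3\xi$.

Near-maximizers have bounded $D$, so their third term vanishes as $c_0\to0$. By compactness and semicontinuity, the supremum is at most $\Sigma+o(1)$ as $c_0,\xi\to0$. Markov's inequality, applied to $\bs G$ and then to $\bs\delta$, gives the upper half of (\ref{main}).

The same argument bounds the exponent of the vacua whose empirical law lies in a closed set by the maximum of $\Phi$ on that set. Together with the lower bound, this proves the statement following (\ref{main}).

\emph{Lower bound.} We first perturb a maximizer $\mu$ in two steps. For small $\tau_1$, reflect $\phi\to\pi-\phi$ wherever $c<-(1-\tau_1)\min(1,1/m)$. This leaves $s$ unchanged and increases $c$, so it does not decrease $\Gamma$. It also makes $g(m)>1$ and $1+mc\ge\tau_1$. Then, for $\tau_2\ll\tau_1$, rescale $s\to(1-\tau_2)s$, keeping the sign of $c$.

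The resulting law $\mu'$ has $g(m)>1$, and both $|c|$ and $1+mc$ are bounded away from zero. As $\tau_2\to0$ and then $\tau_1\to0$, the entropy and $v$ converge to those of $\mu$. So we can arrange $\Phi(\mu')\ge\Sigma-\varepsilon/4$. The inequality (\ref{overlap}) is invariant under rescaling, and therefore holds exactly for $\mu'$.

Let $\mathcal T$ be a typical set for $\mu'^{\otimes P}$. It has probability $1-o(1)$, and on it the empirical law is within $o(1)$ of $\mu'$ and the density relative to the uniform law is $e^{PD(\mu')+o(N)}$. Let $\mathcal Z(\bs G)$ be the $\mu'^{\otimes P}$-measure of those $\bs\phi\in\mathcal T$ for which
\be\label{good}
\bs X_0^\top\bs s\in\mathcal B_\epsilon,\qquad \bs X_0^\top\bs C\bs X_0\succeq4\gamma,\qquad \ln\det\bs X_0^\top\bs C\bs X_0\ge N(\Gamma(\mu')-\epsilon).
\ee
On $\mathcal T$ the first condition has probability $\mathsf p\,e^{o(N)}$, where
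$$\mathsf p=(2\pi\alpha v')^{-N/2}e^{O(\epsilon^2)N}\,{\rm vol}\,\mathcal B_\epsilon$$
and $v'$ is the mean of $s^2$ under $\mu'$. We claim that, given the first condition, the other two hold with high probability for some $\gamma>0$ and all small $\epsilon$.

Conditionally, $\bs X_0$ is a Gaussian matrix with columns in $\bs s^\perp$, plus a rank one matrix of norm $O(\epsilon)$. The eigenvalues $\tilde c_I$ of $\bs C$ compressed to $\bs s^\perp$ interlace the $c_I$. We use Gordon's inequality \cite{Gordon,TOH} in the following form. The probability that a standard Gaussian matrix divided by $\sqrt N$ maps some unit vector of $\mathbb R^N$ into a compact set $\mathcal K$ is at most
$$2\Pr\left[{\rm dist}(\bs g/\sqrt N,\mathcal K)\le|\bs h|/\sqrt N\right],$$
where $\bs g$ and $\bs h$ are independent standard Gaussians in the target space and in $\mathbb R^N$.

Take $\mathcal K=\{\bs y:|\bs y|\le K,\ \sum\tilde c_Iy_I^2\le5\gamma\}$. Completing the square gives, for $\bs y\in\mathcal K$,
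$$5m\gamma+|\bs y-\bs g/\sqrt N|^2\ge\frac1N\sum_I\frac{m\tilde c_I}{1+m\tilde c_I}\,g_I^2\longrightarrow g(m)>1 .$$
Since $|\bs h|^2/N\to1$, the probability tends to zero for small $\gamma$. This proves the second condition in (\ref{good}). The third follows from the gap, because a change of bounded rank does not affect the limiting spectrum. Hence $\mathbb E\mathcal Z=\mathsf p\,e^{o(N)}$.

For the second moment we keep only the first condition in (\ref{good}). Let $q$ be the cosine of the angle between $\bs s$ and $\bs s'$. Given $\bs X_0^\top\bs s$, the vector $\bs X_0^\top\bs s'$ is Gaussian with variance reduced by a factor $1-q^2$. The probability of a ball is largest when the Gaussian is centered. So the conditional probability of $\mathcal B_\epsilon$ is at most $\min(1,\mathsf p\,e^{NL+o(N)})$. Sanov's theorem and Varadhan's lemma, applied to pairs of angles, give
$$\mathbb E\mathcal Z^2\le\mathsf p^2\exp\left[N\sup(L-\alpha\mathcal I)+o(N)\right].$$
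The supremum runs over couplings of $\mu'$ with itself of finite mutual information, and we used that the information between the angles is at least that between their sines. Since $\alpha(1-\kappa)=1$, the supremum is zero by (\ref{overlap}).

By the Paley--Zygmund inequality, $\mathcal Z\ge\frac12\mathbb E\mathcal Z$ with probability at least $e^{-o(N)}$. We amplify this by concentration of measure, a device that goes back to \cite{Frieze}. Gaussian isoperimetry shows that, with high probability, $\bs G$ lies within Frobenius distance $o(\sqrt N)$ of a matrix $\bs G'$ with $\mathcal Z(\bs G')\ge\frac12\mathbb E\mathcal Z$. Then $\|\bs X-\bs G'/\sqrt N\|\le K/\sigma+o(1)$.

For $\sigma\gg\epsilon^{-2}$, the angles counted by $\mathcal Z(\bs G')$ therefore satisfy, for the actual integer charges,
$$\bs X^\top\bs s\in\mathcal B_{\epsilon'},\qquad \bs H\succeq2\gamma,\qquad \ln\det\bs H\ge N(\Gamma(\mu')-O(\epsilon)).$$
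Their uniform measure is at least $\mathsf p\,e^{-PD(\mu')-o(N)}$.

Slice this set by the value $\bs y$ of $\bs X^\top\bs s$, and move each slice to $\bs y=0$ with (\ref{shift}). Every $c_I$ changes by $O(\epsilon)$, so the slices land in $\mathcal G$ for a suitable $c_0$. The measure and the determinant change by $e^{O(\epsilon)N}$. Averaging over $\bs y\in\mathcal B_{\epsilon'}$ in (\ref{KR}) gives
$$\Nb(\mathcal G)\ge(\sigma^2N)^{N/2}\,e^{N[\Phi(\mu')-O(\epsilon)]}.$$
Choosing $\epsilon$ small and applying (\ref{self}) completes the proof of (\ref{main}).

\section{Few and Many Instantons}

A typical vacuum has energy density $P\Lambda^4(1-\av c)$, evaluated in a maximizing law. We have not shown that the maximizer is unique, but the following limits hold for all maximizers.

As $\alpha\to1$, (\ref{eta}) and (\ref{d}) give $\lambda\sim\ln(1/\kappa)$. Since $u\ge1/(1+m)$, we also have $m\to\infty$. The law $u\mu/\kappa$ then concentrates at $\phi=0$. The mean of $1+mc$ under it is $1/\kappa$, so $m\kappa\to1$. Equation (\ref{r}) gives $1-p=O(\kappa)$, and hence $Z=m(1+O(\kappa))/\sqrt{4\pi\lambda}$. Therefore
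\be\label{few}
\Sigma=-\frac12+(1+o(1))\,\kappa\ln\frac1\kappa,\qquad V\sim\frac{P\Lambda^4}{4\ln(1/\kappa)} .
\ee
The leading term reproduces the estimate $\sigma^N\sqrt{N!}$ of \cite{Evil}. The energy per instanton tends to zero, though only logarithmically.

As $\alpha\to\infty$, (\ref{d}) gives $\lambda=O(1/\alpha)$, and $\av{(1-u)^2}=1/\alpha$ forces $m\to0$. Expanding (\ref{saddle}) gives $\alpha\lambda\to1$, $\alpha m^2\to2$ and $\beta\to1$. It also gives $\av c\sim m$ and $\ln Z=-\beta-\lambda/2+\beta^2m^2/4+o(1/\alpha)$. Thus
\be\label{many}
\Sigma\to\frac12\ln2\pi-\frac32\approx-0.581,\qquad P\Lambda^4-V\sim\sqrt{2NP}\,\Lambda^4 .
\ee
These agree with the mean count for a Gaussian random field \cite{BD} with the matching covariance, which \cite{Evil} proposed as an approximation at large $P$.

Equations (\ref{few}) and (\ref{many}) show that the count is not monotonic. Adding a few instantons to a theory with $P=N$ increases the number of vacua exponentially. Adding very many leaves exponentially fewer than at the start. The leading factor $(\sigma^2N)^{N/2}$ is the same at every $\alpha$, and nothing in the count requires $P<2N$. This is compatible with the loss of alignment seen numerically in \cite{Evil}, since the width $w$ in (\ref{smooth}) shrinks only as a small power of $N$. The lifetimes of the marginal vacua that dominate the count remain to be determined.

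\end{document}
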